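\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\csf}{\ensuremath{\mathsf{CS4}}}
\newcommand{\isf}{\ensuremath{\mathsf{IS4}}}
\newcommand{\gsf}{\ensuremath{\mathsf{GS4}}}
\newcommand{\gsfc}{\ensuremath{\mathsf{GS4^c}}}
\newcommand{\sfi}{\ensuremath{\mathsf{S4I}}}
\newcommand{\nec}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\rel}{\sqsubseteq}
\newcommand{\R}{\mathrel{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Short proofs of the finite frame property\\ for four constructive S4 modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balbiani, Di\'eguez, Fern\'andez-Duque and McLean showed that the constructive modal logic $\csf$, the G\"odel modal logics $\gsf$ and $\gsfc$, and the logic $\sfi$ have the finite birelational frame property. We give short proofs of all four results, starting from the axioms. Each finite frame is defined in one step, with a modal relation that is visibly a preorder. No bisimulation quotient, transitive closure or preliminary transformation of models is needed. The proofs also yield strong completeness and smaller frames, and they place $\csf$, $\gsf$ and $\gsfc$ in deterministic exponential time.
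\end{abstract}

\section{Introduction}

When intuitionistic proofs are read as programs, modalities become type constructors. A well-known example is the use of the $\mathsf{S4}$ box to type code that is to be run at a later stage~\cite{DP}. Over an intuitionistic base, $\nec$ does not determine $\ps$, so $\mathsf{S4}$ has several counterparts. The best known are the logic $\csf$ of Alechina, Mendler, de Paiva and Ritter~\cite{AMPR} and the logic $\isf$ of Fischer Servi~\cite{FS}. Both are interpreted on frames carrying two preorders, which are tied together by confluence conditions. Finite countermodels are hard to find because identifying worlds tends to break either transitivity or confluence.

We consider $\csf$ and three relatives of $\isf$; for $\isf$ itself, see~\cite{GKMS}. The logics $\gsf$ and $\gsfc$ contain the G\"odel--Dummett axiom, and they axiomatise G\"odel $\mathsf{S4}$ over fuzzy~\cite{CR} and crisp~\cite{RV} accessibility relations, respectively. The frames of $\sfi$ are those of $\isf$ with the two preorders exchanged.

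Balbiani, Di\'eguez, Fern\'andez-Duque and McLean~\cite{BDFM}, extending~\cite{BDF}, proved the finite frame property for these four logics. For $\csf$ they relativise a canonical model of augmented theories. For the G\"odel logics they make a model downward linear, after taking a convex closure in the case of $\gsfc$, and then pass to a bisimulation quotient. For $\sfi$ they build an infinite model of finite depth and take a quotient of that. The modal relation of a quotient is a transitive closure, and confluence and truth must be carried through every stage.

We define the finite frames directly. Everything rests on one preorder between sets of formulas: $a\rel b$ means that the $\nec$-formulas of $a$ belong to $b$ and the $\ps$-formulas of $b$ belong to $a$. Two observations do most of the work.
\begin{itemize}
\item The relation $\rel$ is preserved by unions and intersections. Hence, between two \emph{chains} of sets, it has all the required confluence properties as soon as every member of either chain has a partner in the other. This handles $\gsf$ and $\gsfc$ together.
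\item The two confluence conditions of $\sfi$ hold for the graph of any monotone map. We can therefore let the modal relation be the reachability relation of a monoid of monotone self-maps of a finite forest.
\end{itemize}
For $\csf$ we keep the idea of~\cite{AMPR,BDFM} of pairing a theory with diamonds that it promises to refute, but we make at most one promise at a time. The theory of augmented theories then becomes unnecessary.

For a formula of length $m$ with $n$ subformulas, the bounds on the number of worlds are as follows, where $2^x_0=x$ and $2^x_{k+1}=2^{2^x_k}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ll}
 & \text{in \cite{BDFM}} & \text{here}\\ \hline
\csf & 2^{2m+4} & (n+1)2^n+1\\
\gsf,\ \gsfc & (n+1)2^{n(n+1)+1} & (n+1)!\,2^n\\
\sfi & 2^{(n+1)n}_{n+1} & 2^{n+2}_{n+1}
\end{array}
\]
The new bounds are smaller for $n\geq 2$, and for $n=1$ a single world suffices. The \textsc{nexptime} bounds of~\cite{BDFM} are strengthened to \textsc{exptime}.

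Several ingredients are borrowed. Reasoning with open and closed elements goes back to McKinsey and Tarski~\cite{MT}, and $\rel$ is the relation of the usual transitive filtration (see~\cite{CZ}). Chains of types with a marked member occur in~\cite{ADFM,BDFM}, and we compare chains by the Egli--Milner ordering familiar from powerdomains. Paths with strictly increasing labels are used for $\sfi$ in~\cite{BDFM}. The reduction of labelled trees to finitely many, by collapsing repetitions, appears in~\cite{BBDF}, and related arguments for frames with the confluence conditions of $\sfi$ are in~\cite{FMZ,BGT}. Our algorithm is Pratt's elimination method~\cite{Pratt}. As far as we know, the \textsc{exptime} bound for $\csf$ is due to~\cite{SFJ}; we have not seen it stated for the G\"odel logics. The only results we assume are basic facts of intuitionistic propositional logic, including Lindenbaum's lemma.

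\paragraph*{Structure of paper}\

\smallskip
\noindent\underline{Section~\ref{sec:syntax}}: We recall the four logics and their frames.

\smallskip
\noindent\underline{Section~\ref{sec:sound}}: We check soundness.

\smallskip
\noindent\underline{Section~\ref{sec:cs4}}: We prove a truth lemma that serves for all four logics, and apply it to $\csf$ (Theorems~\ref{thm:cs4} and~\ref{thm:cs4exp}).

\smallskip
\noindent\underline{Section~\ref{sec:canonical}}: We construct the canonical frames of the other three logics (Theorem~\ref{thm:complete}).

\smallskip
\noindent\underline{Section~\ref{sec:finite}}: We construct finite frames for $\gsf$ and $\gsfc$ (Theorems~\ref{thm:godel} and~\ref{thm:godelexp}) and for $\sfi$ (Theorem~\ref{thm:s4i}).

\smallskip
\noindent\underline{Section~\ref{sec:conclusion}}: We comment on the limits of the method.

\section{Syntax and semantics}\label{sec:syntax}

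The definitions in this section agree with those of~\cite{BDFM}. The language $\mathcal L$ is built from countably many variables using $\bot,\wedge,\vee,\to,\nec,\ps$. As usual, $\neg\varphi$ stands for $\varphi\to\bot$, and $\top$ for $\neg\bot$.

\subsection{Deductive calculi}

\begin{definition}
The logic $\csf$ is the least set of formulas that is closed under substitution, modus ponens and necessitation (from $\varphi$ infer $\nec\varphi$), and contains the theorems of intuitionistic propositional logic together with
\[
\begin{array}{llllll}
\mathrm K_\nec & \nec(p\to q)\to(\nec p\to\nec q) & \mathrm T_\nec & \nec p\to p & \mathrm 4_\nec & \nec p\to\nec\nec p\\
\mathrm K_\ps & \nec(p\to q)\to(\ps p\to\ps q) & \mathrm T_\ps & p\to\ps p & \mathrm 4_\ps & \ps\ps p\to\ps p.
\end{array}
\]
The other logics have the same rules and further axioms from the list
\[
\begin{array}{llll}
\mathrm{DP} & \ps(p\vee q)\to\ps p\vee\ps q & \mathrm N & \neg\ps\bot\\
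\mathrm{CD} & \nec(p\vee q)\to\nec p\vee\ps q & \mathrm{GD} & (p\to q)\vee(q\to p)\\
\mathrm{FS2} & (\ps p\to\nec q)\to\nec(p\to q).
\end{array}
\]
Namely, $\sfi=\csf+\mathrm{DP}+\mathrm N+\mathrm{CD}$, $\gsf=\csf+\mathrm{DP}+\mathrm N+\mathrm{FS2}+\mathrm{GD}$ and $\gsfc=\gsf+\mathrm{CD}$. We call these three the \textbf{$\ps$-regular} logics.
\end{definition}

Throughout, $\Lambda$ is one of the four logics. We write $\Phi\vdash\Psi$ if $\Lambda$ contains an implication from a finite conjunction of members of $\Phi$ to a finite disjunction of members of $\Psi$. The empty conjunction is $\top$ and the empty disjunction is $\bot$.

\subsection{Semantics}

\begin{definition}
A \textbf{frame} $(W,W^\bot,{\peq},R)$ consists of a set $W$, two preorders $\peq$ and $R$ on $W$, and a set $W^\bot\subseteq W$ of \textbf{fallible} worlds that is upward closed under both. A \textbf{valuation} assigns to each variable $p$ a $\peq$-upward closed set $V(p)\supseteq W^\bot$. Truth is defined by the usual clauses for variables, $\wedge$ and $\vee$, and by
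\begin{itemize}
\item $x\models\bot$ iff $x\in W^\bot$;
\item $x\models\varphi\to\psi$ iff $y\models\varphi$ implies $y\models\psi$ for all $y\seq x$;
\item $x\models\nec\varphi$ iff $z\models\varphi$ whenever $x\peq y\R z$;
\item $x\models\ps\varphi$ iff for each $y\seq x$ there is $z$ with $y\R z$ and $z\models\varphi$.
\end{itemize}
A formula is \textbf{falsifiable} on a frame if it fails at some world under some valuation, and \textbf{valid} there otherwise. It is \textbf{satisfiable} on the frame if it holds at some world outside $W^\bot$ under some valuation.
\end{definition}

\begin{definition}
A frame is \textbf{infallible} if $W^\bot=\varnothing$, and \textbf{upward linear} if the worlds $\peq$-above any given world are pairwise $\peq$-comparable. It is
\begin{itemize}
\item \textbf{forth--up confluent} if $x\R y$ and $x\peq x'$ imply $x'\R y'$ for some $y'\seq y$;
\item \textbf{back--up confluent} if $x\R y\peq y'$ implies $x'\R y'$ for some $x'\seq x$;
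\item \textbf{forth--down confluent} if $x'\peq x\R y$ implies $x'\R y'$ for some $y'\peq y$.
\end{itemize}
The \textbf{$\Lambda$ frames} are those with the following properties.
\begin{center}
\begin{tabular}{l|l}
$\csf$ & back--up\\
$\sfi$ & infallible, forth--up, forth--down\\
$\gsf$ & infallible, upward linear, forth--up, back--up\\
$\gsfc$ & infallible, upward linear, forth--up, back--up, forth--down
\end{tabular}
\end{center}
\end{definition}

We say that $\Lambda$ is \textbf{strongly complete} if, whenever $\Phi\nvdash\varphi$, some world of some model on a $\Lambda$ frame satisfies all of $\Phi$ but not $\varphi$.

\section{Soundness}\label{sec:sound}

\begin{proposition}\label{prop:sound}
Every member of $\Lambda$ is valid on every $\Lambda$ frame.
\end{proposition}

\begin{proof}
By induction on formulas, truth persists along $\peq$ and fallible worlds satisfy everything. So the intuitionistic theorems are valid and the rules preserve validity. The axioms $\mathrm K_\nec,\mathrm K_\ps,\mathrm T_\nec,\mathrm T_\ps,\mathrm 4_\ps$ follow directly from the truth clauses on any frame. For $\mathrm 4_\nec$, let $x\models\nec p$ and $x\peq y\R z\peq y'\R z'$. Back--up confluence gives $u$ with $x\peq u\R z'$, while forth--down confluence gives $u$ with $y\R u\peq z'$. In either case $z'\models p$.

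Under forth--up confluence, $\ps\varphi$ holds at $x$ iff $\varphi$ holds at some $R$-successor of $x$. Under forth--down confluence, $\nec\varphi$ holds at $x$ iff $\varphi$ holds at all of them. These facts give DP and CD. Infallibility gives N, and upward linearity gives GD. For FS2, let $x\models\ps p\to\nec q$ and $x\peq y\R z\peq z'\models p$. Back--up confluence gives $y'\seq y$ with $y'\R z'$. Then $y'\models\ps p$, so $y'\models\nec q$ and $z'\models q$.
\end{proof}

\section{Strong completeness and finite frame property for $\csf$}\label{sec:cs4}

The first two subsections apply to all four logics. The third treats $\csf$.

\subsection{Prime theories}

A \textbf{theory} will always mean a consistent prime theory: a set $\Gamma$ of formulas that is closed under $\vdash$, omits $\bot$, and contains a disjunct of each of its disjunctions. Lindenbaum's lemma says that if $\Phi\nvdash\Psi$, then some theory includes $\Phi$ and is disjoint from $\Psi$.

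Call a formula $o$ \textbf{open} if $o\vdash\nec o$, and a formula $c$ \textbf{closed} if $\ps c\vdash c$. The letters $o$ and $c$ are reserved for such formulas.

\begin{lemma}\label{lem:open}\leavevmode
\begin{enumerate}
\item Each $\nec\varphi$ is open and each $\ps\varphi$ is closed. Finite conjunctions and disjunctions of open formulas are open. Finite conjunctions of closed formulas are closed, and so are finite disjunctions if $\Lambda$ is $\ps$-regular.
\item If $o\vdash\varphi$, then $o\vdash\nec\varphi$. If $o,\varphi\vdash c$, then $o,\ps\varphi\vdash c$.
\item Given CD, if $o\vdash\varphi\vee c$, then $o\vdash\nec\varphi\vee c$.
\item Given FS2, the formula $c\to o$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
By necessitation and the K axioms, both modalities are monotone and $\nec$ commutes with finite conjunctions. With $\mathrm 4_\nec$ and $\mathrm 4_\ps$, and with DP and N for the last claim, this gives~(1). If $o\vdash\varphi$, then $o\vdash\nec o\vdash\nec\varphi$. Applied to $o\vdash\varphi\to c$, this yields $o\vdash\nec(\varphi\to c)\vdash\ps\varphi\to\ps c\vdash\ps\varphi\to c$, proving~(2). For~(3), we have $o\vdash\nec(\varphi\vee c)\vdash\nec\varphi\vee\ps c\vdash\nec\varphi\vee c$. For~(4), we have $c\to o\vdash\ps c\to\nec o\vdash\nec(c\to o)$.
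\end{proof}

For a set $a$ of formulas, let $a^\nec$ be the set of its members of the form $\nec\varphi$, and $a^\ps$ the set of its members of the form $\ps\varphi$. Define
\[a\rel b\iff a^\nec\subseteq b\ \text{ and }\ b^\ps\subseteq a.\]
This is a preorder on sets of formulas.

\begin{lemma}\label{lem:exist}
Let $\Gamma$ be a theory.
\begin{enumerate}
\item If $\varphi\to\psi\notin\Gamma$, then some theory $\Delta\supseteq\Gamma\cup\{\varphi\}$ omits $\psi$.
\item If $\nec\varphi\notin\Gamma$, then some theory $\Delta\supseteq\Gamma^\nec$ omits $\varphi$.
\item If $\ps\varphi\in\Gamma$ and $\ps\psi\notin\Gamma$, then some theory $\Delta\supseteq\Gamma^\nec\cup\{\varphi\}$ omits $\ps\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lindenbaum's lemma. In~(1), clearly $\Gamma,\varphi\nvdash\psi$. A finite conjunction from $\Gamma^\nec$ is an open member of $\Gamma$, so Lemma~\ref{lem:open}(2) gives $\Gamma^\nec\nvdash\varphi$ in~(2) and $\Gamma^\nec,\varphi\nvdash\ps\psi$ in~(3).
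\end{proof}

\subsection{Labelled frames}

Fix a set $\Sigma$ of formulas that contains $\nec\bot$ and is closed under subformulas. A \textbf{type} is a set $a\subseteq\Sigma$ that satisfies the following conditions, for formulas in $\Sigma$:
\begin{itemize}
\item $\varphi\wedge\psi\in a$ iff both $\varphi$ and $\psi$ are in $a$, and $\varphi\vee\psi\in a$ iff at least one is;
\item if $\varphi\to\psi\in a$ and $\varphi\in a$, then $\psi\in a$;
\item if $\nec\varphi\in a$ then $\varphi\in a$, and if $\varphi\in a$ then $\ps\varphi\in a$;
\item if $\bot\in a$, then $a=\Sigma$.
\end{itemize}
A type other than $\Sigma$ is \textbf{proper}. Each theory $\Gamma$ has the proper type $\ell(\Gamma)=\Gamma\cap\Sigma$.

For a formula $\chi$ with $n$ subformulas, let $\Sigma_\chi$ consist of these subformulas, $\bot$ and $\nec\bot$. When $\Sigma=\Sigma_\chi$, a proper type contains neither $\bot$ nor $\nec\bot$, so it is a subset of the $n$ subformulas of $\chi$.

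\begin{definition}
A \textbf{labelled frame} is a frame with a type $\ell(x)$ attached to each world $x$, such that
\begin{enumerate}
\item[(L1)] $x$ is fallible iff $\ell(x)=\Sigma$, and $x\peq y$ implies $\ell(x)\subseteq\ell(y)$;
\item[(L2)] $x\R y$ implies $\ell(x)^\nec\subseteq\ell(y)$;
\item[(L3)] if $\ps\varphi\in\Sigma\setminus\ell(x)$, then some $y\seq x$ has no $R$-successor $z$ with $\varphi\in\ell(z)$.
\end{enumerate}
A world $x$ is \textbf{witnessed} if
\begin{enumerate}
\item[(W1)] for each $\varphi\to\psi\in\Sigma\setminus\ell(x)$ there is $y\seq x$ with $\varphi\in\ell(y)$ and $\psi\notin\ell(y)$;
\item[(W2)] for each $\nec\varphi\in\Sigma\setminus\ell(x)$ there are $y,z$ with $x\peq y\R z$ and $\varphi\notin\ell(z)$;
\item[(W3)] for each $\ps\varphi\in\ell(x)$ there is $y$ with $x\R y$ and $\varphi\in\ell(y)$.
\end{enumerate}
The labelled frame is \textbf{adequate} if all its worlds are witnessed and, for each theory $\Gamma$, some world is labelled $\ell(\Gamma)$.
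\end{definition}

Note that (L2) and (L3) both hold if $x\R y$ always implies $\ell(x)\rel\ell(y)$; in (L3), take $y=x$.

\begin{lemma}[truth lemma]\label{lem:truth}
Let $\mathcal F$ be an adequate labelled $\Lambda$ frame. Under the valuation $V(p)=\{x\mid p\in\ell(x)\}\cup W^\bot$, we have $x\models\varphi$ iff $\varphi\in\ell(x)$, for all $\varphi\in\Sigma$. Consequently:
\begin{enumerate}
\item a formula of $\Sigma$ belongs to $\Lambda$ iff it belongs to every label of $\mathcal F$;
\item a formula of $\Sigma$ that is falsifiable (satisfiable) on some $\Lambda$ frame is falsifiable (satisfiable) on $\mathcal F$;
\item if $\Sigma=\mathcal L$, then $\Lambda$ is strongly complete.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\varphi$. Variables, $\bot$, $\wedge$ and $\vee$ are immediate. An implication or modal formula in $\ell(x)$ belongs to $\ell(y)$ for all $y\seq x$. It is therefore true at $x$: use the definition of a type for $\to$, that definition and (L2) for $\nec$, and (W3) at $y$ for $\ps$. Such a formula outside $\ell(x)$ is false at $x$ by (W1), (W2) or (L3), respectively.

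If $\Phi,\Psi\subseteq\Sigma$ and $\Phi\nvdash\Psi$, then Lindenbaum's lemma and adequacy give a world outside $W^\bot$ that satisfies all of $\Phi$ and none of $\Psi$. This and soundness yield (1)--(3), since a falsifiable $\varphi$ has $\varnothing\nvdash\varphi$ and a satisfiable one has $\varphi\nvdash\varnothing$.
\end{proof}

Thus it remains to exhibit a finite adequate $\Lambda$ frame for each $\Sigma_\chi$.

\subsection{The frame for $\csf$}

Let $\Lambda=\csf$, and let $A$ be any set of types. The worlds of $\mathcal F(A)$ are the pairs $(a,\delta)$ where $a\in A$ and $\delta$ is either empty or a singleton $\{\ps\psi\}$ with $\ps\psi\in\Sigma\setminus a$. The label of $(a,\delta)$ is $a$, the world is fallible iff $a=\Sigma$, and
\begin{align*}
(a,\delta)\peq(b,\varepsilon)&\iff a\subseteq b,\\
(a,\delta)\R(b,\varepsilon)&\iff a^\nec\subseteq b\text{ and }\delta\subseteq\varepsilon.
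\end{align*}

\begin{lemma}\label{lem:cs4}
Each $\mathcal F(A)$ is a labelled $\csf$ frame. It is adequate when $A$ is the set $A_0=\{\ell(\Gamma)\mid\Gamma\text{ a theory}\}\cup\{\Sigma\}$.
\end{lemma}

\begin{proof}
Both relations are preorders, and both preserve fallibility because $\nec\bot\in\Sigma$. If $(a,\delta)\R y\peq y'$, then $(a,\delta)\peq(a,\varnothing)\R y'$, which is back--up confluence. Conditions (L1) and (L2) are clear. For (L3) at $(a,\delta)$, take $y=(a,\{\ps\varphi\})$: the label of any $R$-successor of $y$ omits $\ps\varphi$, and hence $\varphi$.

Now let $A=A_0$. The world $(\Sigma,\varnothing)$ is trivially witnessed, so consider $x=(\ell(\Gamma),\delta)$. For (W1) and (W2), take $\Delta$ from Lemma~\ref{lem:exist}(1) or~(2). We then have $x\peq(\ell(\Delta),\varnothing)$ or $x\peq(\ell(\Gamma),\varnothing)\R(\ell(\Delta),\varnothing)$, respectively. For (W3), if $\delta=\varnothing$, then $x\R(\Sigma,\varnothing)$. If $\delta=\{\ps\psi\}$, take $\Delta$ from Lemma~\ref{lem:exist}(3); then $x\R(\ell(\Delta),\delta)$.
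\end{proof}

\begin{theorem}[$\csf$ finite frame property]\label{thm:cs4}
The logic $\csf$ is strongly complete. If a formula $\chi$ with $n$ subformulas is falsifiable (satisfiable) on a $\csf$ frame, then it is so on one with at most $(n+1)2^n+1$ worlds.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:truth} and~\ref{lem:cs4} with $\Sigma=\mathcal L$ and with $\Sigma=\Sigma_\chi$. In the second case, each of the at most $2^n$ proper types labels at most $n+1$ worlds, and $\Sigma$ labels one.
\end{proof}

\begin{theorem}[$\csf$ complexity]\label{thm:cs4exp}
The logic $\csf$ is in \textsc{exptime}.
\end{theorem}

\begin{proof}
Given $\chi$, let $\Sigma=\Sigma_\chi$ and start with the set $A$ of all types. While some world $(a,\delta)$ of $\mathcal F(A)$ is not witnessed, remove $a$ from $A$. The relations between worlds do not depend on $A$, so a world witnessed in $\mathcal F(A_0)$ is witnessed in $\mathcal F(A)$ whenever $A\supseteq A_0$. Hence no member of $A_0$ is ever removed, and the final frame is adequate. By Lemma~\ref{lem:truth}(1), $\chi\in\csf$ iff $\chi$ belongs to all its labels. The running time is polynomial in the length of $\chi$ and in the bound of Theorem~\ref{thm:cs4}, which applies to every $\mathcal F(A)$.
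\end{proof}

\section{Strong completeness of $\ps$-regular logics}\label{sec:canonical}

From now on $\Lambda$ is $\ps$-regular and all frames are infallible. The \textbf{canonical frame} is $(P,{\subseteq},{\rel})$, where $P$ is the set of theories, and $\Gamma\in P$ is labelled by $\ell(\Gamma)$. It is a labelled frame, since $\Gamma\rel\Delta$ implies $\ell(\Gamma)\rel\ell(\Delta)$. We write $\overline\Gamma$ for $\mathcal L\setminus\Gamma$.

\begin{lemma}\label{lem:regular}
Let $\Gamma\in P$.
\begin{enumerate}
\item Let $\Phi$ be a singleton or a theory, with $\ps\varphi\in\Gamma$ for all $\varphi\in\Phi$. Then there is $\Delta\in P$ with $\Gamma\rel\Delta$ and $\Phi\subseteq\Delta$.
\item Assume CD. Let $\Psi$ be a singleton or the complement of a theory, with $\nec\psi\notin\Gamma$ for all $\psi\in\Psi$. Then there is $\Delta\in P$ with $\Gamma\rel\Delta$ and $\Psi\cap\Delta=\varnothing$.
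\item Assume FS2. If $\Gamma^\nec\subseteq\Delta\in P$, then there is $\Gamma'\in P$ with $\Gamma\subseteq\Gamma'\rel\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each item is an application of Lindenbaum's lemma. We use Lemma~\ref{lem:open}(1) to merge finitely many $\nec$-formulas into one open formula, and finitely many $\ps$-formulas into one closed formula.

(1) We need $\Gamma^\nec\cup\Phi\nvdash\overline\Gamma^\ps$. Otherwise $o,\varphi\vdash c$ for some $o\in\Gamma$, $\varphi\in\Phi$ and $c\notin\Gamma$. Lemma~\ref{lem:open}(2) then gives $c\in\Gamma$, a contradiction.

(2) We need $\Gamma^\nec\nvdash\Psi\cup\overline\Gamma^\ps$. Otherwise $o\vdash\psi\vee c$ for some $o\in\Gamma$, $\psi\in\Psi$ and $c\notin\Gamma$. Lemma~\ref{lem:open}(3) then gives $\nec\psi\vee c\in\Gamma$, although neither disjunct is in $\Gamma$.

(3) We need $\Gamma\cup\Delta^\ps\nvdash\overline\Delta^\nec$. Otherwise $c\to o\in\Gamma$ for some $c\in\Delta$ and $o\notin\Delta$. By Lemma~\ref{lem:open}(4), $\nec(c\to o)\in\Gamma^\nec\subseteq\Delta$, and so $o\in\Delta$, a contradiction.
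\end{proof}

\begin{lemma}\label{lem:canonical}
The canonical frame is an adequate labelled $\Lambda$ frame. Given CD, if $\nec\varphi\notin\Gamma$, then there is $\Delta\in P$ with $\Gamma\rel\Delta$ and $\varphi\notin\Delta$.
\end{lemma}

\begin{proof}
Let $\Gamma\rel\Delta$. If $\Gamma\subseteq\Gamma'$, then each $\varphi\in\Delta$ has $\ps\varphi\in\Delta^\ps\subseteq\Gamma'$, so Lemma~\ref{lem:regular}(1) for $\Gamma'$ and $\Phi=\Delta$ gives forth--up confluence. If $\Gamma'\subseteq\Gamma$, then each $\psi\notin\Delta$ has $\nec\psi\notin\Gamma'$, so with CD, Lemma~\ref{lem:regular}(2) for $\Gamma'$ and $\Psi=\overline\Delta$ gives forth--down confluence. With FS2, Lemma~\ref{lem:regular}(3) gives back--up confluence. With GD, two theories $\Delta,\Delta'\supseteq\Gamma$ are comparable: if $\varphi\in\Delta\setminus\Delta'$ and $\psi\in\Delta'\setminus\Delta$, then neither $\varphi\to\psi$ nor $\psi\to\varphi$ could be in $\Gamma$.

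Condition (W1) follows from Lemma~\ref{lem:exist}(1), and (W3) from Lemma~\ref{lem:regular}(1). With CD, Lemma~\ref{lem:regular}(2) gives the last claim and hence (W2). With FS2, condition (W2) follows from Lemmas~\ref{lem:exist}(2) and~\ref{lem:regular}(3).
\end{proof}

Taking $\Sigma=\mathcal L$ in Lemma~\ref{lem:truth}, we obtain the following.

\begin{theorem}[strong completeness]\label{thm:complete}
The logics $\gsf$, $\gsfc$ and $\sfi$ are strongly complete.
\end{theorem}

\section{Finite frame properties for $\ps$-regular logics}\label{sec:finite}

In this section $\Sigma=\Sigma_\chi$, where $\chi$ has $n$ subformulas. In both constructions we first define a finite labelled $\Lambda$ frame, and then show that it inherits witnesses from the canonical frame.

\subsection{The finite frame property for $\gsf$ and $\gsfc$}

Let $\Lambda$ be $\gsf$ or $\gsfc$. A \textbf{chain} is a nonempty set of proper types that is linearly ordered by inclusion. For a chain $L$ and $a\in L$, put $L_a=\{a'\in L\mid a\subseteq a'\}$. Write $L\unlhd M$ if each $a\in L$ has some $b\in M$ with $a\rel b$, and each $b\in M$ has some $a\in L$ with $a\rel b$. This is a preorder on chains.

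\begin{lemma}\label{lem:chains}
Suppose that $L\unlhd M$, $a\in L$, $b\in M$ and $a\rel b$. Then $L_a\unlhd M_b$. Moreover, for each $a'\subseteq a$ in $L$ there is $b'\subseteq b$ in $M$ with $a'\rel b'$.
\end{lemma}

\begin{proof}
If $a'\in L$, $b'\in M$ and $a'\rel b'$, then the definition of $\rel$ gives
\[a\cup a'\rel b\cup b'\qquad\text{and}\qquad a\cap a'\rel b\cap b',\]
and chains are closed under $\cup$ and $\cap$. Given $a'\in L$, choose $b'\in M$ with $a'\rel b'$. If $a'\supseteq a$, then $a'\rel b\cup b'\in M_b$. If $a'\subseteq a$, then $a'\rel b\cap b'\subseteq b$. Given $b'\in M_b$, choose $a'\in L$ with $a'\rel b'$. Then $a\cup a'\in L_a$ and $a\cup a'\rel b'$.
\end{proof}

Let $C$ be any set of chains. The worlds of $\mathcal G(C)$ are the pairs $(L,a)$ with $a\in L\in C$, the label of $(L,a)$ is $a$, and
\begin{align*}
(L,a)\peq(M,b)&\iff L=M\text{ and }a\subseteq b,\\
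(L,a)\R(M,b)&\iff a\rel b\text{ and }
\begin{cases}
L_a\unlhd M_b&\text{if }\Lambda=\gsf,\\
L\unlhd M&\text{if }\Lambda=\gsfc.
\end{cases}
\end{align*}

\begin{lemma}\label{lem:godelframe}
Each $\mathcal G(C)$ is a labelled $\Lambda$ frame.
\end{lemma}

\begin{proof}
Both relations are preorders, $\peq$ is upward linear, and (L1)--(L3) are clear. Let $(L,a)\R(M,b)$. For either logic we have $L_a\unlhd M_b$, by definition or by Lemma~\ref{lem:chains}. Moreover, any $a'\in L_a$ and $b'\in M_b$ with $a'\rel b'$ satisfy $(L,a')\R(M,b')$. This is immediate for $\gsfc$, and for $\gsf$ it is Lemma~\ref{lem:chains} applied to $L_a$ and $M_b$. The two halves of $L_a\unlhd M_b$ now give forth--up and back--up confluence. For $\gsfc$, the second claim of Lemma~\ref{lem:chains} gives forth--down confluence.
\end{proof}

For $\Gamma\in P$, put $L(\Gamma)=\{\ell(\Delta)\mid\Gamma\subseteq\Delta\in P\}$. Since the canonical frame is upward linear, this is a chain.

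\begin{lemma}\label{lem:godeladequate}
For $C_0=\{L(\Gamma)\mid\Gamma\in P\}$, the frame $\mathcal G(C_0)$ is adequate.
\end{lemma}

\begin{proof}
If $\Theta\subseteq\Gamma$, then $L(\Theta)_{\ell(\Gamma)}=L(\Gamma)$, because every theory above $\Theta$ is comparable with $\Gamma$. If $\Gamma\rel\Delta$, then $L(\Gamma)\unlhd L(\Delta)$, by forth--up and back--up confluence of the canonical frame.

The worlds of $\mathcal G(C_0)$ are the pairs $[\Theta,\Gamma]:=(L(\Theta),\ell(\Gamma))$ with $\Theta\subseteq\Gamma$, so every $\ell(\Gamma)$ is a label. Every step from $\Gamma$ in the canonical frame is matched by a step from $[\Theta,\Gamma]$. Indeed, if $\Gamma\subseteq\Delta$, then $[\Theta,\Gamma]\peq[\Theta,\Delta]$. If $\Gamma\rel\Delta$, then $[\Theta,\Gamma]\R[\Theta',\Delta]$ for some $\Theta'\subseteq\Delta$: for $\gsf$ take $\Theta'=\Delta$, and for $\gsfc$ use forth--down confluence to find $\Theta'$ with $\Theta\rel\Theta'\subseteq\Delta$. As $\Gamma$ is witnessed, so is $[\Theta,\Gamma]$.
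\end{proof}

\begin{theorem}[$\gsf$ and $\gsfc$ finite frame property]\label{thm:godel}
Let $\Lambda$ be $\gsf$ or $\gsfc$. If a formula with $n$ subformulas is falsifiable (satisfiable) on a $\Lambda$ frame, then it is so on one with at most $(n+1)!\,2^n$ worlds.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:truth}, \ref{lem:godelframe} and~\ref{lem:godeladequate}, we need only count the pairs $(L,a)$. An $n$-element set has $n!$ maximal chains of subsets, each with $n+1$ members. Within one of these there are $n+1$ choices for $a$ and $2^n$ for the rest of $L$.
\end{proof}

\begin{theorem}[$\gsf$ and $\gsfc$ complexity]\label{thm:godelexp}
The logics $\gsf$ and $\gsfc$ are in \textsc{exptime}.
\end{theorem}

\begin{proof}
Argue as for Theorem~\ref{thm:cs4exp}. Start with the set $C$ of all chains, and remove $L$ whenever some $(L,a)$ is not witnessed in $\mathcal G(C)$. No member of $C_0$ is removed, so the result is adequate. The initial frame has $2^{O(n\log n)}$ worlds.
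\end{proof}

\subsection{The finite frame property for $\sfi$}

Let $\Lambda=\sfi$. The theories above $\Gamma$ may now branch, so we record a tree instead of a chain. By recursion on $n-|\ell(\Gamma)|$, define the \textbf{tree} of $\Gamma\in P$ by
\[t(\Gamma)=(\ell(\Gamma),S(\Gamma)),\qquad
S(\Gamma)=\{t(\Delta)\mid\Gamma\subseteq\Delta\in P\text{ and }\ell(\Delta)\neq\ell(\Gamma)\}.\]
There are finitely many trees: if $N_k$ counts those whose first component has at least $n-k$ members, then
\begin{equation}\label{eq:count}
N_0\leq1\qquad\text{and}\qquad N_{k+1}\leq2^n\cdot2^{N_k}.
\end{equation}

Let $X$ be the set of nonempty sequences of trees in which each entry after the first belongs to the second component of the preceding entry. For $x\in X$, write $(\ell(x),S(x))$ for the last entry of $x$. Let $x\peq y$ mean that $x$ is an initial segment of $y$. The first components increase strictly along each sequence, so $(X,{\peq})$ is a finite forest. Its roots are the sequences of length one, and the children of $x$ are its extensions by one entry.

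Call a map $f\colon X\to X$ a \textbf{move} if it is $\peq$-monotone and $\ell(z)\rel\ell(f(z))$ for all $z\in X$. Define
\[x\R y\iff y=f(x)\text{ for some move }f.\]

\begin{lemma}\label{lem:s4iframe}
The structure $(X,{\peq},R)$, with the labelling $\ell$, is a labelled $\sfi$ frame.
\end{lemma}

\begin{proof}
The identity is a move and moves compose, so $R$ is a preorder. Let $x\R f(x)$, where $f$ is a move. For any $x'$ we have $x'\R f(x')$, and $f(x')$ lies above or below $f(x)$ if $x'$ lies above or below $x$, respectively. This proves both confluence conditions. Conditions (L1)--(L3) are clear.
\end{proof}

To find enough moves, we map $X$ into the canonical frame, shift the image along $\rel$, and map it back. Maps into $P$ are called monotone if they send $\peq$ to $\subseteq$.

\begin{lemma}\label{lem:maps}\leavevmode
\begin{enumerate}
\item There is a monotone $s\colon X\to P$ such that $t(s(z))$ is the last entry of $z$, for all $z$.
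\item If $s(x)\rel\Delta\in P$, then there is a monotone $g\colon X\to P$ with $g(x)=\Delta$ and $s(z)\rel g(z)$ for all $z$.
\item For each monotone $g\colon X\to P$ there is a monotone $f\colon X\to X$ with $\ell(f(z))=\ell(g(z))$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Send each root to a theory with the required tree. If $s(z)$ is defined and $y$ is a child of $z$, then the last entry of $y$ lies in $S(z)=S(s(z))$. It is thus the tree of a theory including $s(z)$, which we take as $s(y)$.

(2) Put $g(x)=\Delta$, and define $g$ successively on the ancestors of $x$ using forth--down confluence of the canonical frame. Put $g=s$ on the remaining roots. Extend $g$ to all other worlds, from parent to child, using forth--up confluence.

(3) We define $f$ from the roots upwards, maintaining
\[\ell(g(z))=\ell(f(z))\qquad\text{and}\qquad S(g(z))\subseteq S(f(z)).\]
For a root $z$, let $f(z)$ be the sequence whose only entry is $t(g(z))$. Now let $y$ be a child of $z$, so that $g(z)\subseteq g(y)$. If $\ell(g(y))=\ell(g(z))$, then $S(g(y))\subseteq S(g(z))$, and we put $f(y)=f(z)$. Otherwise $t(g(y))\in S(g(z))\subseteq S(f(z))$, and we obtain $f(y)$ by appending $t(g(y))$ to $f(z)$.
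\end{proof}

\begin{lemma}\label{lem:s4iadequate}
The labelled frame $(X,{\peq},R)$ is adequate.
\end{lemma}

\begin{proof}
Each $\ell(\Gamma)$ labels a root. Let $x\in X$ and $\Gamma=s(x)$, so that $\ell(x)=\ell(\Gamma)$. If $\Gamma\subseteq\Delta$, then either $\ell(\Delta)=\ell(x)$ or $t(\Delta)\in S(x)$, so $\ell(\Delta)$ labels $x$ or one of its children. This gives (W1).

If $\Gamma\rel\Delta$, take $g$ from Lemma~\ref{lem:maps}(2) and then $f$ from Lemma~\ref{lem:maps}(3). For all $z$,
\[\ell(z)=\ell(s(z))\rel\ell(g(z))=\ell(f(z)),\]
so $f$ is a move. Hence $f(x)$ is an $R$-successor of $x$ labelled $\ell(\Delta)$. Since $\sfi$ contains CD, Lemma~\ref{lem:canonical} now gives (W2) and (W3).
\end{proof}

\begin{theorem}[$\sfi$ finite frame property]\label{thm:s4i}
If a formula with $n$ subformulas is falsifiable (satisfiable) on an $\sfi$ frame, then it is so on one with at most $2^{n+2}_{n+1}$ worlds. Hence $\sfi$ is decidable.
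\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:truth}, \ref{lem:s4iframe} and~\ref{lem:s4iadequate}, it suffices to bound $|X|$. From~\eqref{eq:count} we get $N_{k+1}+n+1\leq2^{N_k+n+1}$, so $N_k+n+1\leq2^{n+2}_k$ by induction. A world is determined by the set of its entries, so $|X|\leq2^{N_n}\leq2^{n+2}_{n+1}$. By soundness and completeness, membership in $\sfi$ can be decided by inspecting all $\sfi$ frames up to this size.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Each of $\csf$, $\gsf$, $\gsfc$ and $\sfi$ is exactly the logic of its finite frames. In our constructions, transitivity and confluence are checked on the finite frame itself, and the canonical frame serves only as a supply of labels and witnesses.

The two arguments of Section~\ref{sec:finite} do not combine to treat $\isf$. The graph of a monotone map need not be back--up confluent, and the unions that give back--up confluence in Lemma~\ref{lem:chains} are available only in chains. Our bound for $\sfi$, like that of~\cite{BDFM}, is a tower of exponentials, and we do not know whether an elementary bound is possible. We also make no claim that the \textsc{exptime} bounds are optimal.

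\end{document}
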